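\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ver}{\mathrm{v}}
\newcommand{\hor}{\mathrm{h}}
\newcommand{\an}[1]{\|#1\|_{1,\Psi}}
\newcommand{\Lone}[1]{\|#1\|_{L^1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{\bfseries A Short Proof of Asymptotically Perfect Inpainting\\ via Universal Shearlet Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
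Missing parts of an image can be restored by minimizing the $\ell^1$-norm of its coefficients in a directional frame. For a line singularity interrupted by a strip, Genzel and Kutyniok showed that universal shearlets give a rapidly decaying error at fine scales, as long as the strip is narrow compared with the length of the shearlets.

In this paper, we give a short, self-contained proof of their theorem. Clustered sparsity and cluster coherence both follow from one elementary inequality, and no shearlet coefficient is estimated individually. The proof also removes the loss of $2^{\eps j}$ in the admissible gap width. Our gap condition refers to all three scales that meet the signal, whereas the original statement names only the middle one. We show by a counterexample that this reading fails for strongly oscillating scaling sequences. The same computation shows that our gap condition is optimal, up to a constant, for $\alpha$-shearlets.
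\end{abstract}

\section{Introduction}

\emph{Inpainting} is the task of restoring an image of which a known region has been lost. It can only succeed under prior assumptions, and a successful one is that the image has few significant coefficients in a suitable frame. One then selects, among all images that agree with the data, one whose frame coefficients have minimal $\ell^1$-norm; see \cite{ESQD}. This paper concerns the recovery guarantee for this method due to Genzel and Kutyniok \cite[Theorem~5.1]{GK}.\footnote{All statements and numbers quoted from \cite{GK} refer to the arXiv version of May 2014.}

\subsection{Inpainting via Clustered Sparsity}

The notions of clustered sparsity and cluster coherence go back to the work of Donoho and Kutyniok on geometric separation \cite{DK}. King, Kutyniok, and Zhuang \cite{KKZ} applied them to a line singularity masked by a strip. They obtained a vanishing relative $L^2$-error at scale $j$ for gaps of width $o(2^{-2j})$ with wavelets and $o(2^{-j})$ with shearlets. Building on \cite{GL}, Genzel and Kutyniok introduced \emph{universal shearlet systems}, whose elements at scale $j$ have thickness $4^{-j}$ and a freely chosen length $2^{-\alpha_jj}$. Their theorem gives rapid decay of the error in the stronger $\ell^1$-analysis norm. Later work treats curved singularities \cite{GLR} and combines inpainting with separation \cite{DLK,Do}.

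The proof in \cite{GK} uses a cluster of shearlets lying in a thin tube around the line. Sparsity is derived from two decay lemmas for individual coefficients, one in frequency and one in space, which are then summed over four groups of indices. Coherence is estimated in three cases according to orientation. The width of the tube has to balance these two estimates, which costs a factor $2^{\eps j}$ in the gap size.

\subsection{From Tubes to Channels}

We keep the abstract scheme of \cite{KKZ,GK} but use no tube. A \emph{channel} is the family of all translates of one shearlet, and our cluster consists of nine complete channels. The $\ell^1$-norm of the coefficients of a function $g$ in a channel is controlled by the $L^1$-norm of $g$, or of a derivative of $g$ (Lemma~\ref{lem:channel}). We use this in two ways.
\begin{itemize}
\item \emph{Sparsity:} The signal is smooth along the line. Taking derivatives in this direction shows that all channels outside the cluster are negligible.
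\item \emph{Coherence:} Let $g$ be any frame element, restricted to a vertical strip of width $2h$. Then $\Lone{g}\Lone{\partial_2g}\le Ch$, because total variation along a line is unchanged by an affine substitution. This one bound covers all scales and orientations.
\end{itemize}
The second observation is what makes the tube unnecessary. The tools themselves are classical and are credited where they are used.

\subsection{Asymptotic Inpainting}

Theorem~\ref{thm:main} states that the error decays rapidly whenever the gap is at most a fixed small multiple of the shearlet length at the scales $j-1$, $j$, and $j+1$. These are the scales at which the signal has nonzero coefficients. The hypothesis printed in \cite{GK} mentions only scale $j$, and the proof there leaves the two neighboring scales to the reader. The distinction is immaterial for convergent scaling sequences, and thus for the $\alpha$-shearlets and wavelets of \cite{GK}. For arbitrary sequences, however, the literal statement is false (Corollary~\ref{cor:sharp}(i)), so a correction of this kind cannot be avoided.

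\subsection{Outline}

Section~\ref{sec:framework} contains the abstract error estimate. The shearlet system and the channel inequality are presented in Section~\ref{sec:shearlets}, and the image model in Section~\ref{sec:model}. The main theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:ext} lists some extensions. Section~\ref{sec:proofs} verifies the basic properties of the frame and proves the lower bound behind the counterexample. That lower bound (Subsections~\ref{subsec:optimal} and~\ref{subsec:prooflower}) plays no role in the proof of the main theorem.

\section{Abstract Inpainting Framework}\label{sec:framework}

Let $\Psi=(\psi_\gamma)_{\gamma\in\Gamma}$ be a Parseval frame for $L^2(\R^2)$, and let $\chi$ be the indicator function of a measurable \emph{mask} $\mathscr M\subset\R^2$. For $\Lambda\subset\Gamma$, we write
\[
\|g\|_\Lambda:=\sum_{\gamma\in\Lambda}|\ip{g}{\psi_\gamma}|,
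\qquad \an{g}:=\|g\|_\Gamma\ge\|g\|_{L^2}.
\]
Given $f$ with $\an f<\infty$, a \emph{recovery} $f^\star$ is any solution of
\[
\min_{u\in L^2(\R^2)}\an u\quad\text{subject to}\quad u=f\text{ on }\R^2\setminus\mathscr M.
\]
A solution exists, since minimizing sequences are bounded in $L^2$ and $\an\cdot$ is weakly lower semicontinuous by Fatou's lemma. The \emph{cluster coherence} of $\Lambda$ is
\[
\mu_c(\Lambda,\mathscr M):=\sup_{\gamma\in\Gamma}\|\chi\psi_\gamma\|_\Lambda .
\]
The following estimate and its proof are taken from \cite{KKZ}. The argument goes back to Logan; see \cite{DS}.

\begin{lemma}\label{lem:abstract}
If $\mu:=\mu_c(\Lambda,\mathscr M)<1/2$, then $\an{f^\star-f}\le 2\|f\|_{\Lambda^c}/(1-2\mu)$.
\end{lemma}

\begin{proof}
The error $g:=f^\star-f$ has finite analysis norm and satisfies $g=\chi g=\sum_\gamma\ip{g}{\psi_\gamma}\chi\psi_\gamma$. Hence $\|g\|_\Lambda\le\mu\an g$. By minimality,
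\[
\|f\|_\Lambda+\|f\|_{\Lambda^c}\ge\an{f+g}\ge\|f\|_\Lambda-\|g\|_\Lambda+\|g\|_{\Lambda^c}-\|f\|_{\Lambda^c}.
\]
Therefore $2\|f\|_{\Lambda^c}\ge\an g-2\|g\|_\Lambda\ge(1-2\mu)\an g$.
\end{proof}

\section{Universal Shearlets}\label{sec:shearlets}

We use the Fourier transform $\hat g(\xi)=\int g(x)e^{-2\pi i\xi^\top x}\,dx$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the generators $\phi,v$ below, on their subscripts, and, where the image model occurs, on its weight $w$.

\subsection{Construction and Basic Properties}

We recall the system of \cite{GK}. Let $\hat\phi$ be smooth with $0\le\hat\phi\le1$, equal to $1$ on $[-\frac1{16},\frac1{16}]$, and supported in $[-\frac18,\frac18]$. Put
\[
\hat\Phi(\xi):=\hat\phi(\xi_1)\hat\phi(\xi_2),\qquad
W(\xi):=\big(\hat\Phi^2(\xi/4)-\hat\Phi^2(\xi)\big)^{1/2},\qquad
W_j(\xi):=W(4^{-j}\xi).
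\]
As throughout \cite{GK}, it is understood that $\phi$ is chosen so that $W$ is smooth. We have $\hat\Phi^2+\sum_{j\ge0}W_j^2=1$ and
\begin{equation}\label{eq:corona}
\supp W_j\subset\{4^j/16\le|\xi|_\infty\le4^j/2\},\qquad
W_j=1\ \text{ on }\{4^j/8\le|\xi|_\infty\le4^j/4\}.
\end{equation}
Let $v$ be smooth and supported in $[-1,1]$, with $\sum_{l\in\Z}|v(u-l)|^2=1$ for all $u$, and such that $v-1$ vanishes to infinite order at $0$.

A \emph{scaling sequence} $(\alpha_j)_{j\ge0}$ has $\alpha_0=0$, and $j\alpha_j$ is an integer at most $2j-1$ for $j\ge1$. We abbreviate
\[
a_j:=2^{\alpha_jj},\qquad l_j:=4^j/a_j .
\]
Thus $l_0=1$, and $l_j\ge2$ is an integer for $j\ge1$.

\begin{definition}\label{def:system}
Each \emph{channel} $\nu$ has a window $U_\nu$ and a matrix $B_\nu$, given as follows.
\begin{enumerate}
\item The \emph{coarse} channel has $U_\nu=\hat\Phi$ and $B_\nu=I$.
\item The \emph{horizontal} channel $(j,l,\hor)$, for integers $j\ge0$ and $|l|<l_j$, has
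\[
U_\nu(\xi)=W_j(\xi)\,v(l_j\xi_2/\xi_1-l),\qquad
B_\nu=B_{j,l}:=\begin{bmatrix}4^j&la_j\\0&a_j\end{bmatrix}.
\]
The \emph{vertical} channel $(j,l,\ver)$ is obtained by interchanging the two coordinates.
\item The \emph{boundary} channel $(j,l)$, for $j\ge0$ and $l=\pm l_j$, has
\[
U_\nu(\xi)=W_j(\xi)\cdot\begin{cases}v(l_j\xi_2/\xi_1-l),&|\xi_2|\le|\xi_1|,\\ v(l_j\xi_1/\xi_2-l),&|\xi_2|>|\xi_1|,\end{cases}
\]
with $B_\nu=2B_{j,l}$ for $j\ge1$ and $B_\nu=I$ for $j=0$.
\end{enumerate}
With $d_\nu:=\det B_\nu$, the \emph{universal shearlet system} $\Psi$ consists of the functions $\psi_{\nu,k}$ given by
\[
\hat\psi_{\nu,k}(\xi):=d_\nu^{-1/2}\,U_\nu(\xi)\,e^{-2\pi i\xi^\top B_\nu^{-1}k},\qquad k\in\Z^2 .
\]
\end{definition}

There are $4l_j$ channels at scale $j$, each with $d_\nu\in\{4^ja_j,4^{j+1}a_j\}$. For $j\ge1$, it follows from \eqref{eq:corona} and $\supp v\subset[-1,1]$ that every $\xi\in\supp U_\nu$ satisfies
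\begin{equation}\label{eq:support}
\begin{aligned}
&|\xi_2|\ge4^j/16\ \text{ and }\ |\xi_1|\ge(|l|-1)a_j/16&&\text{if }\nu=(j,l,\ver),\\
&|\xi_1|\ge4^j/32\ge a_j/16&&\text{for all other $\nu$ at scale $j$.}
\end{aligned}
\end{equation}
Apart from this, we need only the following facts. They amount to a change of variables, which is carried out in Subsection~\ref{subsec:proofframe}.

\begin{proposition}\label{prop:frame}
The system $\Psi$ is a Parseval frame for $L^2(\R^2)$. Moreover, there are Schwartz functions $\theta_\nu$ such that
\begin{equation}\label{eq:profile}
\psi_{\nu,k}(x)=d_\nu^{1/2}\,\theta_\nu(B_\nu x-k),\qquad
|\theta_\nu(y)|+|\nabla\theta_\nu(y)|\le C(1+|y|)^{-6}.
\end{equation}
\end{proposition}

\noindent\emph{Remark:} In \cite{GK}, the boundary shearlets with $j\ge1$ are $\sqrt2$ times ours. The Parseval identity requires the normalization above, but all our inpainting results hold for both. The extra factor preserves $\an g\ge\|g\|_{L^2}$. It also preserves Lemma~\ref{lem:abstract}, since some terms in the expansion of $g$ merely acquire a factor $1/2$. Elsewhere it affects only constants.

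\subsection{The Channel Inequality}

We identify a channel with its set of indices, so that $\|g\|_\nu=\sum_k|\ip{g}{\psi_{\nu,k}}|$. The next lemma is a variant of the Bohr--Favard inequality for functions with a spectral gap \cite{Bohr,Favard}, with the usual proof by convolution.

\begin{lemma}\label{lem:channel}
For every channel $\nu$ and every $g\in L^1(\R^2)$,
\begin{equation}\label{eq:channel0}
\|g\|_\nu\le Cd_\nu^{1/2}\Lone g.
\end{equation}
If $p\in\{1,2\}$ and $|\xi_p|\ge R>0$ on $\supp U_\nu$, then
\begin{equation}\label{eq:channeln}
\|g\|_\nu\le C_nd_\nu^{1/2}R^{-n}\Lone{\partial_p^ng}
\end{equation}
for every $n\ge1$ for which the distributional derivative $\partial_p^ng$ is integrable.
\end{lemma}

\begin{proof}
By \eqref{eq:profile}, we have $\sum_k|\psi_{\nu,k}(x)|\le Cd_\nu^{1/2}$ for all $x$, which gives \eqref{eq:channel0}.

Choose a smooth function $\hat K$ on $\R$ with $\hat K(u)=(2\pi iu)^{-n}$ for $|u|\ge1$. Since $\hat K$ and its derivative are in $L^2$, so is $(1+|y|)K(y)$, and thus $K\in L^1$. Let $e_p$ be the $p$-th unit vector. The function
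\[
\tilde g(x):=R^{-n}\int_\R K(y)\,(\partial_p^ng)(x-ye_p/R)\,dy
\]
has the same Fourier transform as $g$ on $\{|\xi_p|\ge R\}$. Hence $\|g\|_\nu=\|\tilde g\|_\nu$, and \eqref{eq:channeln} follows by applying \eqref{eq:channel0} to $\tilde g$.
\end{proof}

\section{Image Model on \texorpdfstring{$L^2(\R^2)$}{L2(R2)}}\label{sec:model}

The model is that of \cite{KKZ,GK}. Fix a nonzero weight $w\in C_c^\infty(\R)$ with $0\le w\le1$. The line singularity $w(x_1)\delta_0(x_2)$ is convolved with the filters $F_j$ defined by $\hat F_j=W_j$. This produces the signals
\[
f_j(x):=\int_\R w(x_1-y)F_j(y,x_2)\,dy,\qquad \hat f_j(\xi)=\hat w(\xi_1)W_j(\xi),
\]
which are called $w\mathfrak L_j$ in \cite{GK}. The mask is the strip $\mathscr M_h:=\{x\in\R^2:|x_1|\le h\}$.

Derivatives in $x_1$ fall on $w$, and $\Lone{F_j}=\Lone{F_0}$ by scaling. Therefore
\begin{equation}\label{eq:smooth}
\Lone{\partial_1^nf_j}\le\Lone{w^{(n)}}\Lone{F_0}=C_n,\qquad n\ge0.
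\end{equation}
Since $\hat w(0)>0$, we also obtain from \eqref{eq:corona} that
\begin{equation}\label{eq:denominator}
\an{f_j}^2\ge\|f_j\|_{L^2}^2\ge\frac{4^j}{8}\int_{-1}^1|\hat w(u)|^2\,du\ge c,\qquad j\ge1.
\end{equation}

\section{A Convergence Theorem for Image Inpainting}\label{sec:main}

By \eqref{eq:corona}, the signal $f_j$ with $j\ge2$ has nonzero coefficients only at the scales $j-1$, $j$, and $j+1$. We accordingly put
\[
\bar a_j:=\max\{a_{j-1},a_j,a_{j+1}\}.
\]

\begin{theorem}\label{thm:main}
There is a constant $c_0>0$, depending only on $\phi$ and $v$, with the following property. Let $\Psi$ be the universal shearlet system of a scaling sequence $(\alpha_j)_j$, let $h_j>0$, and let $f_j^\star$ be any recovery of $f_j$ for the mask $\mathscr M_{h_j}$. Suppose that
\begin{itemize}
\item[\upshape(A1)] $\liminf_{j\to\infty}\alpha_j>0$,
\item[\upshape(A2)] $\bar a_jh_j\le c_0$ for all large $j$.
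\end{itemize}
Then, for every $N\ge0$,
\begin{equation}\label{eq:main}
\frac{\an{f_j^\star-f_j}}{\an{f_j}}=o(2^{-Nj}),\qquad j\to\infty.
\end{equation}
\end{theorem}

The conclusion and (A1) are exactly those of \cite[Theorem~5.1]{GK}. The gap condition there is
\begin{equation}\label{eq:GK}
h_j=o(2^{-(\alpha_j+\eps)j})\quad\text{for some }\eps>0.
\end{equation}
To repeat the coherence estimate of \cite{GK} at the neighboring scales, one needs \eqref{eq:GK} also with $\alpha_{j\pm1}$ in place of $\alpha_j$. Read in this way, it implies (A2) for every scaling sequence satisfying (A1). Read literally, it implies (A2) in each of the following cases.
\begin{itemize}
\item We have $\limsup_j|\alpha_{j+1}-\alpha_j|<\eps$, as for any convergent sequence. Then $\bar a_j\le4\cdot2^{(\alpha_j+\eps)j}$ for large $j$.
\item The scaling sequence is arbitrary and $h_{j+1}\asymp h_j$. Then $a_{j\pm1}h_j\asymp a_{j\pm1}h_{j\pm1}\to0$.
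\end{itemize}
With no link between neighboring scales, \eqref{eq:GK} does not imply \eqref{eq:main}; see Corollary~\ref{cor:sharp}(i).

For the proof, let $j\ge2$ and take as cluster $\Lambda_j$ the union of the nine channels
\[
(r,l,\ver),\qquad|r-j|\le1,\quad|l|\le1.
\]

\subsection{Clustered Sparsity}

\begin{proposition}\label{prop:sparse}
Under {\upshape(A1)}, we have $\|f_j\|_{\Lambda_j^c}=o(2^{-Nj})$ for every $N$, and $\an{f_j}=O(4^j)$.
\end{proposition}

\begin{proof}
Let $|r-j|\le1$. There are at most $4l_r$ channels at scale $r$ outside $\Lambda_j$, and by \eqref{eq:support}, their windows are supported in $\{|\xi_1|\ge a_r/16\}$. Hence \eqref{eq:channeln} with $p=1$ and \eqref{eq:smooth} give
\[
\|f_j\|_{\Lambda_j^c}\le C_n\sum_{|r-j|\le1}l_r\,(4^ra_r)^{1/2}a_r^{-n}=C_n\sum_{|r-j|\le1}8^ra_r^{-n-1/2}.
\]
By (A1), there is $\delta>0$ with $a_r\ge2^{\delta r}$ for large $r$. Since $n$ is arbitrary, the first claim follows. For the second, add the bound $\|f_j\|_{\Lambda_j}\le C4^j$ from \eqref{eq:channel0}.
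\end{proof}

\subsection{Cluster Coherence}

\begin{proposition}\label{prop:coherence}
For all $j\ge2$ and $h>0$, we have $\mu_c(\Lambda_j,\mathscr M_h)\le C(\bar a_jh)^{1/2}$.
\end{proposition}

\begin{proof}
Let $\psi(x)=d^{1/2}\theta(Bx-k)$ be any element of $\Psi$, written as in \eqref{eq:profile}. For fixed $x_1$, the map $x_2\mapsto Bx-k$ parametrizes a line $L$. Measuring arc length $s$ from the point of $L$ nearest to the origin, we obtain
\[
\int_\R|\partial_2\psi(x_1,x_2)|\,dx_2\le d^{1/2}\int_L|\nabla\theta|\,ds\le Cd^{1/2}\int_\R(1+|s|)^{-6}\,ds\le Cd^{1/2}.
\]
Put $g:=\chi\psi$. The indicator $\chi$ of $\mathscr M_h$ does not depend on $x_2$, so $\partial_2g=\chi\,\partial_2\psi$. Consequently,
\[
\Lone{\partial_2g}\le Chd^{1/2},\qquad\Lone g\le\Lone\psi\le Cd^{-1/2}.
\]
Now let $\nu=(r,l,\ver)$ be a channel of $\Lambda_j$. By \eqref{eq:support}, we may use \eqref{eq:channeln} with $p=2$, $n=1$, and $R=4^r/16$. Multiplying this inequality by \eqref{eq:channel0} yields
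\[
\|g\|_\nu^2\le Cd_\nu4^{-r}\Lone g\Lone{\partial_2g}\le Ca_rh.
\]
Take square roots and sum over the nine channels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $c_0$ so small that (A2) and Proposition~\ref{prop:coherence} give $\mu_c(\Lambda_j,\mathscr M_{h_j})\le1/4$ for large $j$. By Lemma~\ref{lem:abstract} and Proposition~\ref{prop:sparse},
\[
\an{f_j^\star-f_j}\le4\|f_j\|_{\Lambda_j^c}=o(2^{-Nj}).
\]
The denominator in \eqref{eq:main} is bounded below by \eqref{eq:denominator}.
\end{proof}

\subsection{Optimal Gap Sizes}\label{subsec:optimal}

We now justify the form of (A2). If the gap is too wide, then damping the signal inside it lowers the analysis norm, so a minimizer cannot be close to $f_j$. The following quantitative version is proved in Subsection~\ref{subsec:prooflower}.

\begin{proposition}\label{prop:lower}
Let $w(0)>0$. There are $j_*$ and $h_*\in(0,1]$ such that, for $j\ge j_*$ and $4^{-j}\le h\le\min\{h_j,h_*\}$,
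\[
\an{f_j^\star-f_j}\ge c\,2^j\bar a_j^{1/2}h-CS_j,\qquad\text{where}\quad S_j:=\sum_{r\ge0}l_r^{1/2}\min\{1,4^{j-r}\}.
\]
\end{proposition}

\begin{corollary}\label{cor:sharp}
Let $w(0)>0$. Then \eqref{eq:main} fails for $N=2$ in each of the following situations, where $C_1$ is a sufficiently large constant depending on $w$ and $\Psi$.
\begin{itemize}
\item[\upshape(i)] Oscillating scaling: $\alpha_j=1/2$ for even $j\ge2$, $\alpha_j=2-1/j$ for odd $j$, and $h_j=2^{-(\alpha_j+1/4)j}$. Here {\upshape(A1)} holds, and so does \eqref{eq:GK} with $\eps=1/8$.
\item[\upshape(ii)] $\alpha$-shearlets: $a_j\asymp2^{\alpha j}$ with $0<\alpha<2$, and $h_j\ge C_12^{-\alpha j}$ for infinitely many $j$.
\item[\upshape(iii)] Wavelets: $\alpha_j=2-1/j$ for $j\ge1$, and $h_j\ge C_1j4^{-j}$ for infinitely many $j$.
\end{itemize}
\end{corollary}

\begin{proof}
We compare the two terms in Proposition~\ref{prop:lower}. In (i), take $j$ even and $h=2^{-3j/4}$. Then $2^j\bar a_j^{1/2}h\ge2^{5j/4}$, while $S_j=O(2^j)$ because $l_r\le4^r$. In (ii), take $h=C_12^{-\alpha j}$. Then $2^j\bar a_j^{1/2}h\asymp C_12^{(1-\alpha/2)j}$ and $S_j=O(2^{(1-\alpha/2)j})$. In (iii), take $h=C_1j4^{-j}$. Then $2^j\bar a_j^{1/2}h\ge C_1j$ and $S_j=O(j)$.

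In each case, the error is at least $1$ for infinitely many $j$, whereas $\an{f_j}=O(4^j)$.
\end{proof}

Part (ii) shows that (A2) is sharp up to the constant for $\alpha$-shearlets. For these systems, this answers the question on optimal gap sizes raised in \cite[Subsection~5.3]{GK}. By part (iii), shearlets achieve \eqref{eq:main} for gaps at which the wavelet system does not.

\section{Extensions and Further Directions}\label{sec:ext}

\begin{itemize}
\item \emph{Scattered gaps:} The proof of Proposition~\ref{prop:coherence} uses only that the mask has the form $E\times\R$ with $E$ of measure at most $2h$. Theorem~\ref{thm:main} therefore holds for any measurable set of missing columns of total width at most $2h_j$.
\item \emph{Other signals:} The model enters Theorem~\ref{thm:main} only through \eqref{eq:smooth}, \eqref{eq:denominator}, and the inclusion $\supp\hat f_j\subset\supp W_j$.
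\item \emph{The wavelet threshold:} Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp}(iii) leave a factor of order $j$ between success and failure. We have not determined the threshold within this range.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:frame}}\label{subsec:proofframe}

Describing a frame by uniformly bounded profiles is the viewpoint of $\alpha$-molecules \cite{GKKS}. The Parseval property follows from the Fourier series argument of \cite{DGM}, as in \cite{GL,GK}.

\medskip\noindent\emph{Profiles.}
Define $\hat\theta_\nu(\eta):=U_\nu(B_\nu^\top\eta)$. This gives the identity in \eqref{eq:profile}. For the decay estimate, it suffices to show that $\hat\theta_\nu$ is supported in $Q:=[-\frac12,\frac12]^2$ and that its derivatives of each order are bounded uniformly in $\nu$.

The coarse channel and the four channels at scale $0$ have $B_\nu=I$ and smooth windows supported in $Q$. Here a boundary window is smooth because its two angular factors equal $1$ to infinite order on one diagonal and vanish near the other.

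For $j\ge1$, it suffices by symmetry to consider horizontal and boundary channels. Put $s:=l/l_j\in[-1,1]$ and $t:=1/l_j\le\frac12$, so that $B_{j,l}^\top\eta=4^j(\eta_1,s\eta_1+t\eta_2)$. Substitution gives
\begin{equation}\label{eq:substitution}
U_\nu(B_{j,l}^\top\eta)=W(\eta_1,s\eta_1+t\eta_2)\,\tilde v(\eta_2/\eta_1).
\end{equation}
For a horizontal channel, this is $\hat\theta_\nu(\eta)$, and $\tilde v=v$. For a boundary channel, it is $\hat\theta_\nu(\eta/2)$, and
\[
\tilde v(u)=v(u)\quad\text{if }su\le0,\qquad\tilde v(u)=v\Big(\frac{-u}{1+t|u|}\Big)\quad\text{if }su\ge0.
\]
In both cases, $\tilde v$ is supported in $[-2,2]$. It is smooth because $v-1$ is flat at $0$, and its derivatives are bounded uniformly in $t$.

On the support of \eqref{eq:substitution}, we thus have $|s\eta_1+t\eta_2|\le2|\eta_1|$, so $\frac1{32}\le|\eta_1|\le\frac12$ by \eqref{eq:corona}. The chain rule now gives the uniform bounds on derivatives. Furthermore, $|\eta_2|\le\frac12$ in the horizontal case and $|\eta_2|\le1$ in the boundary case. Hence $\supp\hat\theta_\nu\subset Q$ in both.

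\medskip\noindent\emph{Parseval property.}
The functions $d_\nu^{-1/2}e^{-2\pi i\xi^\top B_\nu^{-1}k}$ form an orthonormal basis of $L^2(B_\nu^\top Q)$, and $\supp U_\nu\subset B_\nu^\top Q$. For $g\in L^2(\R^2)$, we therefore have
\begin{equation}\label{eq:series}
\hat g(\xi)\overline{U_\nu(\xi)}=d_\nu^{-1/2}\sum_k\ip{g}{\psi_{\nu,k}}\,e^{-2\pi i\xi^\top B_\nu^{-1}k}\quad\text{in }L^2(B_\nu^\top Q),
\end{equation}
and so $\sum_k|\ip{g}{\psi_{\nu,k}}|^2=\int|\hat g|^2|U_\nu|^2$. On the cone $|\xi_2|\le|\xi_1|$, the vertical windows vanish, and the sum of $|U_\nu|^2$ over scale $j$ equals
\[
W_j^2(\xi)\sum_{|l|\le l_j}|v(l_j\xi_2/\xi_1-l)|^2=W_j^2(\xi).
\]
The other cone is symmetric. Hence $\sum_\nu|U_\nu|^2=\hat\Phi^2+\sum_jW_j^2=1$, and summing over $\nu$ finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{subsec:prooflower}

Fix a smooth function $m_0$ supported in $[-1,1]$ with $0\le m_0\le1$ and $\int m_0=1$. Put $m(x_1):=m_0(x_1/h)$ and $g:=mf_j$. Since $f_j-g$ agrees with $f_j$ outside the mask,
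\begin{equation}\label{eq:competitor}
\an{f_j^\star-f_j}\ge\an{f_j}-\an{f_j^\star}\ge\sum_\nu\Delta_\nu,\qquad\Delta_\nu:=\|f_j\|_\nu-\|f_j-g\|_\nu .
\end{equation}
The definition of $f_j$ and the Leibniz rule give
\begin{equation}\label{eq:gbounds}
\sup_{x_1}\int_\R|\partial_1^nf_j|\,dx_2\le\|w^{(n)}\|_{L^\infty}\Lone{F_0},\qquad\Lone{\partial_1^ng}\le C_nh^{1-n}.
\end{equation}
Moreover, $\hat g$ is supported in $\{|\xi_2|\le4^j/2\}$, so $\Delta_\nu=0$ for vertical channels at scales $r\ge j+2$. We call the channels $(r,l,\ver)$ with $1\le r\le j+1$ and $|l|\le1$ \emph{central}.

\medskip\noindent\textsc{(Step 1)} \emph{Non-central channels.}
Here we use $\Delta_\nu\ge-\|g\|_\nu$ and apply Lemma~\ref{lem:channel} with $p=1$, together with \eqref{eq:support} and \eqref{eq:gbounds}. The five channels below scale $1$ contribute at most $C$ to $\sum\|g\|_\nu$. Taking $n=1$ and $n=2$, we see that the $2l_r+1$ horizontal and boundary channels at scale $r\ge1$ contribute at most
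\[
Cl_r(4^ra_r)^{1/2}\,4^{-r}\min\{1,(4^rh)^{-1}\}\le Cl_r^{1/2}\min\{1,4^{j-r}\}.
\]
By \eqref{eq:channel0} and the case $n=2$, the vertical channels with $|l|\ge2$ at scale $r\le j+1$ contribute at most
\[
C(4^ra_r)^{1/2}\,h\sum_{l\ge2}\min\{1,(la_rh)^{-2}\}\le C(4^ra_r)^{1/2}a_r^{-1}=Cl_r^{1/2},
\]
where the sum was compared with an integral. The total is at most $CS_j$.

\medskip\noindent\textsc{(Step 2)} \emph{Central channels.}
Let $\nu=(r,l,\ver)$ be central, put $a:=a_r$, and define $E_k$ by
\[
\ip{g}{\psi_{\nu,k}}=m(k_1/a)\ip{f_j}{\psi_{\nu,k}}+E_k .
\]
Since $0\le m\le1$, we have $\|f_j-g\|_\nu+\|g\|_\nu\le\|f_j\|_\nu+2\sum_k|E_k|$. The first coordinate of $B_\nu x-k$ is $ax_1-k_1$, so \eqref{eq:profile} and \eqref{eq:gbounds} imply
\begin{align*}
\sum_k|E_k|&\le Cd_\nu^{1/2}\sum_{k_1}\int_\R\frac{|m(x_1)-m(k_1/a)|}{(1+|ax_1-k_1|)^4}\,dx_1\\
&\le Cd_\nu^{1/2}\sum_{k_1}\iint_{\R^2}\frac{|m'(y)|\,dx_1\,dy}{(1+a|x_1-y|)^2(1+|ay-k_1|)^2}
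\le Cd_\nu^{1/2}a^{-1}=Cl_r^{1/2}.
\end{align*}
In the second line, we bounded the numerator by the integral of $|m'(y)|$ over the points $y$ between $x_1$ and $k_1/a$. For these points, $|ax_1-k_1|=a|x_1-y|+|ay-k_1|$. We conclude that $\Delta_\nu\ge\|g\|_\nu-Cl_r^{1/2}$. Together with Step~1 and \eqref{eq:competitor}, this gives
\begin{equation}\label{eq:almost}
\an{f_j^\star-f_j}\ge\|g\|_\nu-CS_j\quad\text{for every central channel }\nu.
\end{equation}

\medskip\noindent\textsc{(Step 3)} \emph{One large channel.}
Take $\nu=(r,0,\ver)$ with $|r-j|\le1$ and $a_r=\bar a_j$. Choose $u_0\in(\frac1{16},\frac18)$ with $\hat\phi(u_0)^2=\frac12$, so that $W(0,u_0)=W(0,4u_0)=2^{-1/2}$. Put $\tau:=4u_0$ if $r=j+1$ and $\tau:=u_0$ otherwise. At the point $\xi=(0,4^j\tau)$, we then have $U_\nu(\xi)=2^{-1/2}$. By dominated convergence,
\[
h^{-1}\hat g(\xi)=\int_\R\hat m_0(-hu)\,\hat w(u)\,W(4^{-j}u,\tau)\,du\longrightarrow2^{-1/2}w(0)
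\]
as $(h,j)\to(0,\infty)$. Both sides of \eqref{eq:series} are continuous for our $g$. Hence, for small $h$ and large $j$,
\[
\|g\|_\nu\ge d_\nu^{1/2}|\hat g(\xi)U_\nu(\xi)|\ge c\,2^j\bar a_j^{1/2}h.
\]
Inserting this into \eqref{eq:almost} completes the proof.\qed

\end{document}
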